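\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spn}{\operatorname{span}}

\title{Resolution limits for multi-reference alignment below the Nyquist rate}
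\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodic function of $n$ variables with bandlimit $K$ is observed through $N$ noisy frames of $L^n$ pixels, each taken after an unknown and continuously distributed translation. We determine how far $K$ may exceed the Nyquist limit $L/2$. The moments of order at most $d$ of a frame identify a generic function up to translation once $L \gtrsim d^{1/n}K^{1/(d-1)}$. For $3 \leq d \lesssim \log K$, this condition is also necessary, up to a factor depending only on $n$. Thus the bispectrum squares the resolution without any prior on the signal, and each further moment gains another factor of order $L$. For $L^{d-2} \leq K \lesssim L^{d-1}$, the local minimax risk at high noise level $\sigma$ is of order $\sigma^{2d}/N$. This answers questions of Bendory, Jaffe, Leeb, Sharon, and Singer on super-resolution with continuous shifts and with higher-order moments. The proof computes the rank of the moment map at a signal supported on an additive basis, and then shows that any remaining ambiguity must be linear.
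\end{abstract}

\tableofcontents

\section{Introduction}

Multi-frame super-resolution is the reconstruction of a signal or image from many coarsely sampled frames, displaced from one another by sub-pixel translations \citep{park2003}. Every frame is aliased, but the aliasing changes with the translation, so the frames together carry information about frequencies that none of them resolves. Most methods begin by registering the frames. In strong noise this cannot be done reliably \citep{aguerrebere2016}, and the translations must be treated as latent variables. The problem then becomes a down-sampled version of multi-reference alignment (MRA), a model much studied for its connection to cryo-electron microscopy \citep{perry2019,bandeira2023}.

In this paper, the signal is a real trigonometric polynomial $f$ on the torus $\T^n=(\R/2\pi\Z)^n$, of degree at most $K$ in each variable. A frame consists of the $L^n$ values
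\begin{equation}\label{eq:model}
y_u=f(\alpha+2\pi u/L)+\sigma \eps_u, \qquad u \in \Z_L^n,
\end{equation}
where $\alpha$ is uniform on $\T^n$ and the $\eps_u$ are independent standard Gaussians. When $K<L/2$, a frame determines the noisy translate of $f$, and this is the usual continuous MRA model. Our interest is in $K \gg L$.

\citet{bendory2022} introduced a discrete analogue of \eqref{eq:model} for $n=1$, in which $f$ is a vector of length $M$ and the shifts lie on the same grid of $M$ points. There the signal splits into $M/L$ sub-signals that can be shifted and permuted independently, so it is not identifiable without a prior. They verified by computer for $L \leq 192$, and conjectured for all $L$, that third moments determine the sub-signals when $M \lesssim L^2/6$. They left open what resolution is achievable when the shifts range over the continuum, and what is gained from moments of higher order. We answer both questions, in every dimension $n$.

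\begin{Theorem*}[Informal]
Fix $n \geq 1$, and let $d \geq 3$ and $K \geq L/2$.
\begin{enumerate}[(a)]
\item (Resolution) If $L \gtrsim d^{1/n}K^{1/(d-1)}$, then the moments of order at most $d$ of a frame determine a generic $f$ up to translation. If $L \lesssim d^{1/n}K^{1/(d-1)}$ and $d \lesssim \log K$, then they do not.
\item (Risk) For fixed $d$, if $L^{d-2} \leq K \lesssim L^{d-1}$, then the minimax squared error near a generic $f$, from $N \geq \sigma^{2d}$ frames with $\sigma \geq 1$, is of order $\sigma^{2d}/N$.
\end{enumerate}
\end{Theorem*}

\noindent Precise versions are Theorems \ref{thm:resolution} and \ref{thm:risk} and Corollary \ref{cor:staircase}. Up to $K \asymp L^2$, aliasing does not change the sample complexity $\sigma^6$ of ordinary MRA. Beyond this, each additional factor of $L$ in resolution costs a factor of $\sigma^2$ in the number of frames. Taking $d \asymp \log K$ shows that $O(\log K)$ pixels per frame suffice for identifiability.

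Without aliasing, a third moment is a single product of Fourier coefficients, and the coefficients can be solved for one at a time. In \eqref{eq:model}, a moment is a sum of many such products, and this recursion has no starting point. Our argument has two parts. We first compute the kernel of the differential of the moment map at a sparse signal, whose frequencies form an additive basis with distinct residues modulo $L$. The linearized equations then decouple into Cauchy-type functional equations that can be solved exactly. A rank computation of this kind ordinarily leaves a finite list of candidates. To remove it, we observe that if the rank remains full after a few residue classes are deleted, then any second solution depends linearly on the deleted coefficients. Varying the deleted classes yields one linear map that preserves $\int f^3$, and such a map is a translation.

The results concern identifiability and the dependence of the risk on $\sigma$ and $N$. We do not optimize the constants, which are large, and our estimator is not claimed to run in polynomial time.

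\subsection{Further related literature}

Super-resolution from unregistered frames has been approached through Bayesian models \citep{woods2006}, Cram\'er--Rao bounds \citep{robinson2006}, and subspace methods that estimate the shifts \citep{vandewalle2007}. \citet{shani2022} studied the discrete model for images, where a prior is again required. We are not aware of an earlier identifiability theorem for the moments of \eqref{eq:model} in the aliased regime. The discrete conjecture of \citet{bendory2022}, with its sharp constant, is a different statement that we do not address.

Without aliasing, bispectrum inversion goes back at least to \citet{sadler1992}; see also \citet{bendory2018}. Rates of estimation were established by \citet{perry2019} and \citet{bandeira2020}, and with explicit dependence on $K$ by \citet{dou2024}. The principle that the first identifying moment governs the sample complexity in high noise, and the Jacobian criterion for recovery up to a finite list, are developed in \citet{abbe2018} and \citet{bandeira2023}. We use both. Unique recovery from three moments has recently been proved under a different linear degradation, which adds a signal to its reflection \citep{balanov2026,weicht2026}.

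\subsection{Outline}

Section \ref{sec:results} states the results, and Section \ref{sec:prelim} expresses the moments in the Fourier domain. Section \ref{sec:local} computes the rank of the moment map, and Section \ref{sec:global} deduces uniqueness. Sections \ref{sec:mom} and \ref{sec:lower} prove the upper and lower bounds for the risk. The construction of the additive basis and a lemma on fibers are deferred to the appendices.

\subsection{Notation}

On $\R^n$, $|\cdot|$ is the $\ell_\infty$ norm, all distances are measured in this norm, and $e_1,\ldots,e_n$ is the standard basis. Cubes are closed and axis-parallel. We write $z^k$ for the function $t \mapsto e^{ik \cdot t}$, $\partial_l$ for $\partial/\partial t_l$, and $\int$ for the average over $\T^n$. The norm $\|\cdot\|$ is the $L^2$ norm for functions and the Euclidean norm for arrays. ``Almost every'' refers to Lebesgue measure.

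\section{Model and main results}\label{sec:results}

Let $B=\{k \in \Z^n:|k| \leq K\}$, let $W$ be the complex span of $\{z^k:k \in B\}$, and let $V \subset W$ be the real-valued functions. We assume throughout that $L \geq 2$ and $K \geq L/2$, and we write $P=L^n$ for the number of pixels. For $f \in V$, the noiseless frame and its moments are
\[\gamma_f(\alpha)=\big(f(\alpha+2\pi u/L)\big)_{u \in \Z_L^n} \in \R^P,
\qquad \E_\alpha[\gamma_f(\alpha)^{\otimes j}], \quad j=1,2,\ldots\]
We observe $N$ independent frames from \eqref{eq:model}, with $\sigma$ known. Their law depends only on the orbit of $f$ under translations, so we use the loss
\[\cL(\hat f,f)=\min_{\alpha \in \T^n} \|\hat f-f(\cdot+\alpha)\|^2.\]

\begin{Theorem}[Resolution limit]\label{thm:resolution}
For each $n \geq 1$ there is a constant $C_0>0$ such that the following hold for all $d \geq 3$, $K$, and $L$.
\begin{enumerate}[(a)]
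\item Suppose that
\begin{equation}\label{eq:main}
L \geq C_0\,d^{1/n}K^{1/(d-1)}.
\end{equation}
Then for almost every $f \in V$, every $g \in V$ with the same moments of orders $1,\ldots,d$ is a translate of $f$.
\item Suppose that $K^{n/(d-1)} \geq 6$ and $L^n \leq dK^{n/(d-1)}/9$. Then almost every $f \in V$ shares its moments of orders $1,\ldots,d$ with uncountably many orbits in $V$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Risk in high noise]\label{thm:risk}
Let $d \geq 3$.
\begin{enumerate}[(a)]
\item Under \eqref{eq:main}, there is an estimator $\hat f$ for which almost every $f \in V$ has a neighborhood $\cU$ and a constant $C>0$ with
\[\sup_{g \in \cU} \E_g[\cL(\hat f,g)] \leq \frac{C\sigma^{2d}}{N} \qquad \text{for all } \sigma \geq 1,\ N \geq 1.\]
\item If $K \geq L^{d-2}$, then for almost every $f \in V$ and every neighborhood $\cU$ of $f$, there is a constant $c>0$ with
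\[\inf_{\hat f} \sup_{g \in \cU} \E_g[\cL(\hat f,g)] \geq c\min\Big(\frac{\sigma^{2d}}{N},1\Big) \qquad \text{for all } \sigma \geq 1,\ N \geq 1.\]
\end{enumerate}
\end{Theorem}

\noindent The constants in Theorem \ref{thm:risk} may depend on $n,d,K,L,f,\cU$, but not on $\sigma$ or $N$. Its two parts together give the following.

\begin{Corollary}\label{cor:staircase}
Let $d \geq 3$ and $L^{d-2} \leq K \leq (L/(C_0d^{1/n}))^{d-1}$. For almost every $f \in V$ and every sufficiently small neighborhood $\cU$ of $f$, uniformly over $\sigma \geq 1$ and $N \geq \sigma^{2d}$,
\[\inf_{\hat f} \sup_{g \in \cU} \E_g[\cL(\hat f,g)] \asymp \frac{\sigma^{2d}}{N}.\]
\end{Corollary}

\begin{Remark}
If $\alpha$ is instead uniform on a regular grid with more than $dK$ points per axis, the moments of order at most $d$ are unchanged, and Theorem \ref{thm:resolution} still applies. The ambiguity in the discrete model thus comes from confining the shifts to the Nyquist grid. All results also allow a known blur whose Fourier coefficients are non-zero on $B$, since it acts on $V$ by an invertible map commuting with translations.
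\end{Remark}

\begin{Remark}
For $n \geq 2$, the bandlimit is essential. If $\psi$ is a volume-preserving diffeomorphism of $\T^n$ that commutes with translations by the pixel grid, then $f$ and $f \circ \psi$ produce frames with the same law.
\end{Remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Aliased moments}

We call $a \in \Z_L^n$ a \emph{class}. Let $W_a=\spn\{z^k:k \in B,\ k \equiv a \bmod L\}$, and let $f_a$ be the component of $f \in W$ in $W_a$. Then
\[f_a(\alpha)=\frac{1}{P}\sum_{u \in \Z_L^n} e^{-2\pi i a \cdot u/L}f(\alpha+2\pi u/L),\]
so $(f_a(\alpha))_a$ is the discrete Fourier transform of $\gamma_f(\alpha)$. The moments of order $j$ are therefore related by an invertible linear map to the integrals $\int f_{a_1}\cdots f_{a_j}$, which vanish unless $a_1+\ldots+a_j=0$. We define the moment map
\[M_d(f)=\Big(\int f_{a_1}\cdots f_{a_j}\;:\;1 \leq j \leq d,\ a_1+\ldots+a_j=0\Big),\]
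indexed by multisets of classes, and write $M=M_d$. It is a polynomial map on $W$. On $V$ it determines the norm, because
\begin{equation}\label{eq:norm}
\|f\|^2=\sum_a \int f_af_{-a}.
\end{equation}

\subsection{The differential}

For $x,g \in W$, the entry of $\der M_x(g)$ indexed by $a_1,\ldots,a_j$ is
\begin{equation}\label{eq:differential}
\sum_{i=1}^j \int g_{a_i}\prod_{l \neq i} x_{a_l}.
\end{equation}
By translation invariance, $\partial_1x,\ldots,\partial_nx$ lie in the kernel of $\der M_x$. We call $x$ \emph{regular} if they form a basis of this kernel. Regularity says that certain minors do not all vanish. Hence, if a subspace spanned by monomials $z^k$ and closed under conjugation contains one regular point, then all of its real points outside a proper algebraic subset are regular.

\section{Local identifiability}\label{sec:local}

This section proves that regular points exist. We will need them to exist even when a few classes are required to vanish.

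\begin{Theorem}\label{thm:rank}
Suppose \eqref{eq:main} holds with $C_0$ sufficiently large. For any set $\cC$ of at most six classes, there is a regular $x \in W$ with $x_c=0$ for all $c \in \cC$. In particular, almost every $f \in V$ is regular.
\end{Theorem}

\subsection{An additive basis}

We take $x=\sum_{s \in S} z^s$, where $S$ is a system of digits: every frequency in $B$ is a sum of at most $d-1$ of its elements, one at each scale. A \emph{cluster} is a set $\{t,t+e_1,\ldots,t+e_n\} \subset \Z^n$, and $t$ is its \emph{corner}. For $1 \leq p \leq r$, a subset of $\Z^n \cap [-r,r]^n$ is \emph{$(r,p)$-dense} if it has a cluster inside every cube of side $p/2$ contained in $[-r,r]^n$.

Two consequences will be used repeatedly. First, every point of $[-r,r]^n$ is within $p/2$ of all points of some such cluster. Second, a subset of $[-r,r]^n$ that meets all these cubes is \emph{$p$-connected}, meaning that any two of its points are joined within the set by steps of length at most $p$. To see this, follow a chain of intersecting cubes.

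\begin{Lemma}\label{lemma:basis}
In the setting of Theorem \ref{thm:rank}, there are an integer $1 \leq m \leq d-2$, radii $r_0 \leq \ldots \leq r_m=K$, scales $p_0,\ldots,p_m$ with $p_0 \leq p_1$, and disjoint sets $S_0,\ldots,S_m$ with the following properties.
\begin{enumerate}[(a)]
\item Each $S_j$ is $(r_j,p_j)$-dense. The points of $S=\bigcup_j S_j$ lie in distinct classes, none of which is in $\cC$.
\item $S_m$ contains a cluster in $(K-L,K]^n$ and a cluster in $[-K,-K+L)^n$.
\item Let $1 \leq j \leq m$, and let $y,\tilde y \in \Z^n$ satisfy $|y| \leq K+4p_j$ and $|y-\tilde y| \leq p_j$. Then there are $t_i,\tilde t_i \in S_i$ with
\[y=t_0+\ldots+t_m, \qquad \tilde y=\tilde t_0+\ldots+\tilde t_m, \qquad t_i=\tilde t_i \text{ for all } i \geq j.\]
When $j=1$, we may also require that $t_1$ is the corner of a cluster in $S_1$, and that every integer point within $p_0$ of $t_0$ belongs to $S_0$.
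\end{enumerate}
\end{Lemma}

The proof is in Appendix \ref{app:basis}. The set $S_0$ fills most of $[-L/4,L/4]^n$, the set $S_1$ has spacing of order $L$ and radius up to order $L^2$, and each further level may multiply the radius by $K^{1/(d-1)}$. The difficulty is that $S_1$ takes classes away from $S_0$. We place the resulting holes at a Sidon set, so that they can always be avoided.

\subsection{Solving the linearized system}

Let $x=\sum_{s \in S} z^s$ and $\der M_x(g)=0$. Write $\hat g(k)$ for the Fourier coefficients of $g$, extended by zero outside $B$. Each $x_a$ is either a single monomial or zero.

Suppose first that the class of $k \in B$ contains no point of $S$. By Lemma \ref{lemma:basis}(c), $-k=t_0+\ldots+t_m$ with $t_i \in S_i$. The entry \eqref{eq:differential} indexed by the classes of $k,t_0,\ldots,t_m$ has order $m+2 \leq d$ and equals $\hat g(k)$. So $\hat g(k)=0$.

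Every other frequency is $s-v$ for a unique $s \in S$ and $v \in L\Z^n$. Fix $v$, and define on $S$
\[G(s)=\hat g(s-v), \qquad \rho(s)=|s-v|-K.\]
The bandlimit and \eqref{eq:differential} give, respectively,
\begin{align}
G(s)&=0 \quad \text{if } \rho(s)>0,\label{eq:band}\\
G(s)+G(t_0)+\ldots+G(t_m)&=0 \quad \text{if } s,t_0,\ldots,t_m \in S \text{ and } s+t_0+\ldots+t_m=v.\label{eq:cauchy}
\end{align}
Thus the equations for different values of $v$ do not interact.

\begin{Lemma}\label{lemma:affine}
There are $w \in \C^n$ and $\beta_0,\ldots,\beta_m \in \C$ such that $G(s)=w \cdot s+\beta_j$ for all $j$ and all $s \in S_j$.
\end{Lemma}

\begin{proof}
{\bf The slope.} Fix $l \in \{1,\ldots,n\}$, and set $\Delta(a)=G(a+e_l)-G(a)$ on the $p_0$-connected set $\{a:a,a+e_l \in S_0\}$. Take $a,\tilde a$ in this set with $|a-\tilde a| \leq p_0$. If $\rho>0$ at all four points involved, then $\Delta(a)=\Delta(\tilde a)=0$. Otherwise $\rho(a+e_l) \leq p_0+1 \leq 4p_1$, and we apply Lemma \ref{lemma:basis}(c) with $j=1$ to $y=v-a-e_l$ and $\tilde y=v-\tilde a-e_l$. Both of the tuples
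\[(a+e_l,\,t_0,\,t_1,\,t_2,\ldots,t_m) \qquad \text{and} \qquad (a,\,t_0,\,t_1+e_l,\,t_2,\ldots,t_m)\]
sum to $v$, so \eqref{eq:cauchy} gives $\Delta(a)=G(t_1+e_l)-G(t_1)$. The same holds for $\Delta(\tilde a)$, with the same $t_1$. Hence $\Delta$ is a constant, which we call $w_l$. It follows that $G(s)-w \cdot s$ is constant on every box of integer points contained in $S_0$.

{\bf A local identity.} We now induct on $j$, assuming the lemma for $S_0,\ldots,S_{j-1}$. We claim that for $s,\tilde s \in S_j$,
\begin{equation}\label{eq:localidentity}
|s-\tilde s| \leq p_j \ \text{ and } \ \rho(s) \leq 4p_j \quad \Longrightarrow \quad G(s)-G(\tilde s)=w \cdot (s-\tilde s).
\end{equation}
Let $j'=\max(j,1)$, and apply Lemma \ref{lemma:basis}(c) at level $j'$ to $v-s$ and $v-\tilde s$. Subtracting the two instances of \eqref{eq:cauchy},
\[G(s)-G(\tilde s)=\sum_{i<j'} \big(G(\tilde t_i)-G(t_i)\big), \qquad s-\tilde s=\sum_{i<j'}(\tilde t_i-t_i).\]
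For $j \geq 1$, \eqref{eq:localidentity} follows from the induction hypothesis. For $j=0$, it follows because $\tilde t_0$ lies in the box of radius $p_0$ around $t_0$, whose integer points belong to $S_0$.

{\bf The edge of the band.} If $\rho \leq 4p_j$ on all of $S_j$, then \eqref{eq:localidentity} and $p_j$-connectedness complete the induction step. Otherwise we claim that $w=0$. There are two cases.
\begin{itemize}
\item Some $s \in S_j$ has $p_j<\rho(s) \leq 2p_j$. Then $0<\rho \leq 4p_j$ on a cluster of $S_j$ within $p_j/2$ of $s$. On this cluster $G$ vanishes and \eqref{eq:localidentity} applies, so $w=0$.
\item No such $s$ exists. Since $\rho$ is 1-Lipschitz and exceeds $4p_j$ somewhere on $S_j$, connectedness gives $\rho>2p_j$ on all of $S_j$. Every point of $S_0$ is within $p_j/2$ of $S_j$, so $G=0$ on $S_0$, and again $w=0$.
\end{itemize}
Now let $s,\tilde s \in S_j$ with $|s-\tilde s| \leq p_j$. Either \eqref{eq:localidentity} applies, or $\rho>0$ at both points and \eqref{eq:band} applies. In both cases $G(s)=G(\tilde s)$, so $G$ is constant on $S_j$.
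\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
If $v \neq 0$, then some coordinate of $v$ has absolute value at least $L$, so $\rho>0$ on one of the two clusters of Lemma \ref{lemma:basis}(b). Then $G$ vanishes on that cluster, and $w=0$. In particular, $w \cdot v=0$ for every $v$.

Let $b=\beta_0+\ldots+\beta_m$. If $S_j$ contains a point $s$ with $\rho(s) \leq 0$, then representing $v-s$ by Lemma \ref{lemma:basis}(c) and applying \eqref{eq:cauchy} gives $\beta_j=-b$. If not, then $G$ vanishes on $S_j$, which contains a cluster, so $\beta_j=0$. Summing over $j$ gives $b=-qb$ for an integer $q \geq 0$. Hence $b=0$, and every $\beta_j$ is zero.

We conclude that $G=0$ for $v \neq 0$, and $G(s)=w \cdot s$ for $v=0$. That is, $g=\sum_{s \in S}(w \cdot s)z^s$, which lies in the span of $\partial_1x,\ldots,\partial_nx$. These derivatives are linearly independent because $S$ contains a cluster. So $x$ is regular.
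\end{proof}

\section{Global identifiability}\label{sec:global}

We now deduce Theorem \ref{thm:resolution}(a) from Theorem \ref{thm:rank}. Condition \eqref{eq:main} is assumed throughout this section.

\subsection{Any ambiguity is linear}

Let $\cC=-\cC$ be a non-empty set of at most six classes, and let $\cR$ be its complement. Write $V=V_\cR \oplus V_\cC$ for the corresponding splitting. Let $M^\cR$ consist of the entries of $M$ whose indices all lie in $\cR$; these depend only on the component in $V_\cR$. The entries with exactly one index in $\cC$ are linear in the other component. For $c \in \cC$ and $x \in V_\cR$, we collect them in the linear map
\[U_c(x):\ h \in W_c \ \longmapsto\ \Big(\int h\,x_{a_1}\cdots x_{a_j}\;:\;0 \leq j \leq d-1,\ a_i \in \cR,\ c+a_1+\ldots+a_j=0\Big).\]

\begin{Lemma}\label{lemma:fibers}
For all $x \in V_\cR$ outside a semialgebraic null set $E_\cC$, the maps $U_c(x)$ for $c \in \cC$ are injective, and $\{y \in V_\cR:M^\cR(y)=M^\cR(x)\}$ is a finite union of orbits.
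\end{Lemma}

This is a consequence of Theorem \ref{thm:rank} and a dimension count, given in Appendix \ref{app:fibers}. It says that the component of a second solution in $V_\cR$ cannot vary continuously with the component of $f$ in $V_\cC$.

\begin{Lemma}\label{lemma:linear}
For almost every $f \in V$, the following holds. If $g \in V$ and $M(g)=M(f)$, then $g=Af$ for a linear map $A:W \to W$ that preserves each $W_a$ and satisfies
\begin{equation}\label{eq:forms}
\int (Ah)^2=\int h^2, \qquad \int (Ah)^3=\int h^3 \qquad \text{for all } h \in W.
\end{equation}
\end{Lemma}

\begin{proof}
Fix $\cC$. For $x,y \in V_\cR$ with $M^\cR(x)=M^\cR(y)$, define
\[Z(x,y)=\{h \in V_\cC:M(x+h)=M(y+h') \text{ for some } h' \in V_\cC\}.\]
This set is semialgebraic, and it is unchanged when $y$ is translated. Call $x+h$ \emph{bad} if $x \in E_\cC$, or if $h$ lies in some $Z(x,y)$ with empty interior. The bad set is semialgebraic by the Tarski--Seidenberg theorem. For each $x \notin E_\cC$, Lemma \ref{lemma:fibers} shows that the bad values of $h$ form a finite union of null sets. By Fubini's theorem, almost every $f$ is not bad for any of the finitely many choices of $\cC$. Fix such an $f$, and let $M(g)=M(f)$.

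Given $\cC$, let $x$ and $y$ be the components of $f$ and $g$ in $V_\cR$. The component of $f$ in $V_\cC$ lies in $Z(x,y)$, so this set has non-empty interior. If $h \in Z(x,y)$, with $h'$ as in the definition, then
\[U_c(x)h_c=U_c(y)h_c' \qquad \text{for all } c \in \cC.\]
As $h$ ranges over an open subset of $V_\cC$, the vectors $h_c$ span $W_c$ over $\C$. Thus the image of $U_c(y)$ contains that of $U_c(x)$. Since $U_c(x)$ is injective and the two maps have the same domain, $U_c(y)$ is also injective, and there is a unique linear map $A_c:W_c \to W_c$ with
\begin{equation}\label{eq:Ac}
U_c(y)A_c=U_c(x).
\end{equation}
It follows that $h_c'=A_ch_c$ for every $h \in Z(x,y)$, and in particular $g_c=A_cf_c$. The polynomial identity
\begin{equation}\label{eq:identity}
M(x+h)=M\Big(y+\sum_{c \in \cC} A_ch_c\Big)
\end{equation}
holds on an open subset of $V_\cC$, and therefore for all $h \in \bigoplus_{c \in \cC} W_c$.

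The map $A_c$ does not depend on $\cC$. Indeed, the equations \eqref{eq:Ac} for any $\cC \ni c$ are a subset of those for $\{c,-c\}$, and they already have a unique solution. So we may define $A=\bigoplus_c A_c$ on all of $W$, and $g=Af$. For any classes with $a+b+c=0$, the identity \eqref{eq:identity} for $\cC=\{\pm a,\pm b,\pm c\}$ includes
\[\int (Ah)_a(Ah)_b(Ah)_c=\int h_ah_bh_c \qquad \text{for all } h \in W.\]
Summing over $a,b,c$ gives the second identity in \eqref{eq:forms}. The first follows in the same way from $\cC=\{\pm a\}$.
\end{proof}

\subsection{Rigidity of the cubic form}

\begin{Lemma}\label{lemma:rigidity}
Let $L \geq 3$, and let $A:W \to W$ be a linear map that preserves each $W_a$ and satisfies \eqref{eq:forms}. Then there are non-zero $\chi_1,\ldots,\chi_n \in \C$ such that $Az^k=\chi_1^{k_1}\cdots\chi_n^{k_n}z^k$ for all $k \in B$.
\end{Lemma}

\begin{proof}
By polarization, $A$ preserves the forms $\int hh'$ and $\int hh'h''$. The first is non-degenerate on $W$, so $A$ is invertible. Let $h * h' \in W$ be the product $hh'$ truncated to frequencies in $B$. It is characterized by $\int (h*h')h''=\int hh'h''$ for all $h'' \in W$. Hence $A(h*h')=Ah*Ah'$, and $A$ fixes the unit element $1$.

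Let $T_h$ be the operator $h' \mapsto h*h'$. Since $T_{Ah}=AT_hA^{-1}$, the form $\Tr T_hT_{h'}$ is preserved by $A$. Evaluating it on monomials gives
\[\Tr T_hT_{h'}=\int (\Gamma h)h', \qquad \text{where } \ \Gamma z^k=\prod_{l=1}^n (2K+1-|k_l|)\cdot z^k.\]
Thus $A$ commutes with $\Gamma$. The eigenspace of $\Gamma$ for the eigenvalue $2K(2K+1)^{n-1}$ is spanned by $z^{\pm e_1},\ldots,z^{\pm e_n}$, and these monomials lie in distinct classes. So each is an eigenvector of $A$. As $z^{e_l}*z^{-e_l}=1$, the eigenvalues have the form $\chi_l^{\pm 1}$. Every $z^k$ with $k \in B$ is obtained from $1$ by successive $*$-products with these monomials, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resolution}(a)]
Let $f$ satisfy the conclusion of Lemma \ref{lemma:linear} and have $\hat f(e_l) \neq 0$ for all $l$, where $\hat f(k)$ here denotes a Fourier coefficient. If $M(g)=M(f)$, then Lemmas \ref{lemma:linear} and \ref{lemma:rigidity} give $\hat g(k)=\chi_1^{k_1}\cdots\chi_n^{k_n}\hat f(k)$. Both functions are real, so comparing $k=e_l$ with $k=-e_l$ shows that $|\chi_l|=1$. Writing $\chi_l=e^{i\alpha_l}$, we obtain $g=f(\cdot+\alpha)$.
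\end{proof}

\section{Method-of-moments estimator}\label{sec:mom}

Let $\mathrm{He}_j$ be the monic Hermite polynomials for the standard Gaussian law. Conditionally on $\alpha$, the statistic $\prod_u \sigma^{j_u}\mathrm{He}_{j_u}(y_u/\sigma)$ has mean $\prod_u f(\alpha+2\pi u/L)^{j_u}$. Averaging these statistics over the frames and taking Fourier transforms gives an unbiased estimate $\widehat M$ of the moments. For $\sigma \geq 1$ and $g$ in a bounded subset of $V$, it satisfies
\begin{equation}\label{eq:variance}
\E_g\|\widehat M-M(g)\|^2 \leq C\sigma^{2d}/N.
\end{equation}
We let $\hat f$ be a measurable minimizer of $\|M(\cdot)-\widehat M\|$ over $V$. A minimizer exists by \eqref{eq:norm}.

\begin{Lemma}\label{lemma:stability}
Suppose that $f \in V$ is regular and is determined up to translation by $M(f)$. Then there are a neighborhood $\cU$ of $f$ and a constant $C>0$ such that
\[\cL(g',g) \leq C\|M(g')-M(g)\|^2 \qquad \text{for all } g \in \cU,\ g' \in V.\]
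\end{Lemma}

\begin{proof}
Otherwise there are $g_i \to f$ and $g_i' \in V$ with $\cL(g_i',g_i)>i\|M(g_i')-M(g_i)\|^2$. The left side grows at most quadratically in $\|g_i'\|$, while by \eqref{eq:norm} the right side grows at least quartically. So the $g_i'$ are bounded, and $M(g_i') \to M(f)$. Every limit point of $g_i'$ is then a translate of $f$, so $\cL(g_i',g_i) \to 0$.

Translate $g_i'$ to be as close as possible to $g_i$. The first-order condition makes $g_i'-g_i$ orthogonal to $\partial_1g_i,\ldots,\partial_ng_i$. Along a subsequence, $(g_i'-g_i)/\|g_i'-g_i\|$ converges to a unit vector that is orthogonal to $\partial_1f,\ldots,\partial_nf$ and lies in the kernel of $\der M_f$. This contradicts regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:risk}(a)]
By Theorems \ref{thm:rank} and \ref{thm:resolution}(a), Lemma \ref{lemma:stability} applies to almost every $f$, and we may take $\cU$ bounded. For $g \in \cU$, the definition of $\hat f$ gives $\|M(\hat f)-M(g)\| \leq 2\|\widehat M-M(g)\|$. The result follows from \eqref{eq:variance}.
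\end{proof}

\section{Lower bounds}\label{sec:lower}

Both lower bounds come from counting moments.

\begin{Lemma}\label{lemma:curve}
Let $j \geq 2$, and suppose that $(2K)^n>\binom{P+j-1}{j-1}$. For almost every $f \in V$, there is a smooth curve $f^{(s)}$ in $V$ with $f^{(0)}=f$ such that, for all small $s \geq 0$,
\[M_j(f^{(s)})=M_j(f), \qquad s/2 \leq \cL(f^{(s)},f)^{1/2} \leq \|f^{(s)}-f\| \leq 2s.\]
\end{Lemma}

\begin{proof}
A zero-sum multiset of $i$ classes is determined by $i-1$ of its elements. So $M_j$ has at most $\sum_{i=1}^j \binom{P+i-2}{i-1}=\binom{P+j-1}{j-1}$ entries. On $V$, negating the indices conjugates the entry, so this also bounds the real rank of $M_j$. Near almost every $f$ the rank is constant, and the fiber through $f$ is a manifold of dimension greater than $(2K+1)^n-(2K)^n \geq n$. The orbit of $f$ is a compact manifold of dimension at most $n$. Take a curve in the fiber whose initial velocity is a unit vector orthogonal to this orbit.
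\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resolution}(b)]
The hypotheses give $e \leq K^{n/(d-1)}/2$ and, since $d \geq 3$, also $eP/(d-1) \leq K^{n/(d-1)}/2$. Therefore
\[\binom{P+d-1}{d-1} \leq \Big(e+\frac{eP}{d-1}\Big)^{d-1} \leq K^n,\]
and Lemma \ref{lemma:curve} applies with $j=d$. Along the curve, the distance to the orbit of $f$ takes uncountably many values.
\end{proof}

Let $p_f$ denote the density of one frame. The next bound uses the moment expansion of the $\chi^2$-divergence from \citet{bandeira2020}, following the calculation in \citet[Lemma 6.2]{dou2024}.

\begin{Lemma}\label{lemma:chisq}
Let $f,g$ belong to a fixed bounded subset of $V$, and suppose that $M_{d-1}(f)=M_{d-1}(g)$. Then $\chi^2(p_g\|p_f) \leq C\sigma^{-2d}\|f-g\|^2$ for all $\sigma \geq 1$.
\end{Lemma}

\begin{proof}
Subtract the common mean from $\gamma_f(\alpha)$ and $\gamma_g(\alpha)$, and from the data. This gives centered random vectors $\xi_f,\xi_g$, bounded in norm by a constant $b$, whose moments agree up to order $d-1$. Using the same $\alpha$ for both, we have $\|\xi_f-\xi_g\| \leq C\|f-g\|$. Let $\varphi$ be the $\mathcal{N}(0,\sigma^2I_P)$ density. Jensen's inequality gives $p_f \geq e^{-b^2/2\sigma^2}\varphi$. The integral over $y \in \R^P$ of $\varphi(y-\xi)\varphi(y-\xi')/\varphi(y)$ equals $\exp(\langle \xi,\xi' \rangle/\sigma^2)$, and expanding this exponential yields
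\[\chi^2(p_g\|p_f) \leq e^{b^2/2\sigma^2}\sum_{j \geq d} \frac{\|\E\,\xi_f^{\otimes j}-\E\,\xi_g^{\otimes j}\|^2}{j!\,\sigma^{2j}}.\]
The norm in the $j^\text{th}$ term is at most $Cjb^{j-1}\|f-g\|$. Summing the series proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:risk}(b)]
Since $P \geq 2$ and $K \geq L^{d-2}$,
\[\binom{P+d-2}{d-2}=\prod_{i=1}^{d-2}\frac{P+i}{i} \leq (P+1)P^{d-3}<(2K)^n.\]
Apply Lemma \ref{lemma:curve} with $j=d-1$ and $s=c_1\min(\sigma^d/\sqrt N,1)$, for a small constant $c_1>0$. Then $f^{(s)} \in \cU$. By Lemma \ref{lemma:chisq}, the Kullback--Leibler divergence between the laws of $N$ frames under $f^{(s)}$ and $f$ is at most $4Cc_1^2$. By Pinsker's inequality, their total variation distance is at most $1/2$ when $c_1$ is small. As $\cL^{1/2}$ satisfies the triangle inequality, Le Cam's two-point argument shows that every estimator has risk at least a constant multiple of $s^2$ at $f$ or at $f^{(s)}$.
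\end{proof}

\appendix

\section{Construction of the additive basis}\label{app:basis}

We prove Lemma \ref{lemma:basis}. Condition \eqref{eq:main} allows us to assume that $L$ is larger than any given constant depending only on $n$. We identify $\cC$ with a periodic subset of $\Z^n$.

\subsection{A Sidon set of holes}

Choose a finite set $X \subset \R^n/\Z^n$, with periodic lift $\tilde X \subset \R^n$, such that
\begin{enumerate}[(i)]
\item every cube of side $1/200$ contains at least 17 points of $\tilde X$;
\item the sums $\xi+\xi'$, over unordered pairs from $X$ with repetition allowed, are distinct.
\end{enumerate}
A generic small perturbation of a fine grid has both properties. Fix $\delta \in (0,10^{-3})$ so that the sums in (ii) are more than $2\delta$ apart. Then the points of $X$ are also more than $2\delta$ apart. Set $\eta=\delta/100$. These choices depend only on $n$. We call the cubes $H_\xi=L\xi+[-\eta L,\eta L]^n$, for $\xi \in \tilde X$, the \emph{holes}.

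\begin{Lemma}\label{lemma:avoid}
For any $u,\tilde u \in \R^n$ and any cube $J$ of side $L/200$, there is $\xi \in \tilde X$ with $L\xi \in J$ such that $u-L\xi$ and $\tilde u-L\xi$ are both at distance more than $\delta L$ from $L\tilde X \cup \cC$.
\end{Lemma}

\begin{proof}
If $u-L\xi$ is within $\delta L$ of $L\xi'$, then $\xi+\xi'$ is within $\delta$ of $u/L$. This determines the unordered pair $\{\xi,\xi'\}$ in $X$, so it excludes at most two points of $X$. Each of the at most six classes in $\cC$ excludes at most one more. Thus $u$ and $\tilde u$ together exclude at most 16 points, while (i) provides 17 that are distinct in $X$.
\end{proof}

\subsection{The levels}

Let $\lambda=K^{1/(d-1)} \geq 1$, and define
\[r_0=L/4, \qquad r_j=\min(K,\lambda^{j-1}\eta L^2/4) \quad (j \geq 1),\]
\[p_0=20\eta L, \qquad p_1=L/40, \qquad p_j=r_{j-1}/6 \quad (j \geq 2).\]
Let $m$ be the least $j \geq 1$ with $r_j=K$. By \eqref{eq:main} we have $\eta L^2/4 \geq \lambda^2$, so $m \leq d-2$. Also $r_1 \geq L/2 \geq r_0$.

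{\bf Level 0.} Let $S_0$ be the set of integer points of $[-r_0,r_0]^n$ outside the holes and outside $\cC$. These lie in distinct classes. A cube of side $p_0/2=10\eta L$ meets at most one hole, so it contains a cube of side $3\eta L$ that meets none. The smaller cube contains seven disjoint clusters, one of which avoids $\cC$. Hence $S_0$ is $(r_0,p_0)$-dense.

{\bf Level 1.} For each $\xi \in \tilde X$ with $H_\xi \subset [-r_1,r_1]^n$, we place one cluster in $H_\xi$, and let $S_1$ be the union. A point of $X$ has at most $(2r_1/L+1)^n \leq (\eta L/2+1)^n$ such lifts, and their holes coincide modulo $L$. A hole contains at least $(\eta L-2)^n$ disjoint clusters, of which at most six meet $\cC$. So the clusters can be chosen to occupy distinct classes outside $\cC$. By construction these classes are not used by $S_0$.

Let $Q \subset [-r_1,r_1]^n$ be a cube of side $p_1/2=L/80$, and let $J$ be the concentric cube of side $L/200$. If $L\xi \in J$, then $H_\xi \subset Q$. By (i), $S_1$ is therefore $(r_1,p_1)$-dense. When $m=1$, this also proves property (b).

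{\bf Higher levels.} For $2 \leq j \leq m$, we have $p_j \geq \eta L^2/24 \geq 100L$ and $r_j/p_j \leq 6\lambda$. So there is a family of at most $(C\lambda)^n$ \emph{cells} $t+\{0,\ldots,L-1\}^n$ in $[-r_j,r_j]^n$, with $C$ absolute, such that every cube of side $p_j/2$ in $[-r_j,r_j]^n$ contains one of them. For $j=m$, we add the cell $\{K-L+1,\ldots,K\}^n$ and its negative. We will place one cluster in each cell. This makes $S_j$ an $(r_j,p_j)$-dense set and gives property (b).

It remains to keep the classes distinct. A cell is a complete system of residues, and contains $\lfloor L/2 \rfloor^n$ disjoint blocks of size $2 \times \cdots \times 2$. Modulo $L$, the window $[-r_0,r_0]^n$ has volume fraction $2^{-n}$, and the holes have volume fraction at most $(\eta/\delta)^n=100^{-n}$. So for large $L$, at least $L^n/2^{n+2}$ of the blocks avoid the classes of $S_0 \cup S_1 \cup \cC$. Each cluster placed at a higher level rules out at most $n+1$ further blocks of a cell. There are at most $d(C\lambda)^n+2$ clusters to place, so by \eqref{eq:main} a free block is always available. This proves (a) and (b).

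\subsection{Representations}

We first treat the two lowest levels. Let $u,\tilde u \in \Z^n$ satisfy $|u| \leq r_1+4p_1$ and $|u-\tilde u| \leq p_1$. We claim that there is a corner $t$ of a cluster in $S_1$ such that
\begin{equation}\label{eq:lowlevels}
\text{every integer point within $p_0$ of $u-t$ or of $\tilde u-t$ belongs to $S_0$.}
\end{equation}
Take a cube $Q \subset [-r_1,r_1]^n$ of side $p_1/2$ containing the coordinatewise projection of $u$ onto $[-r_1,r_1]^n$. Apply Lemma \ref{lemma:avoid} to the concentric cube $J$ of side $L/200$, and let $t$ be the corner of the cluster in $H_\xi \subset Q$. Then $|u-t|$ and $|\tilde u-t|$ are at most $5.5p_1<L/7$. A point within $p_0$ of $u-t$ or $\tilde u-t$ therefore lies in $[-r_0,r_0]^n$, and its distance from $L\tilde X \cup \cC$ exceeds $\delta L-\eta L-p_0>\eta L$. This proves \eqref{eq:lowlevels}.

At a level $i \geq 2$, given a remainder $u$, we choose $t_i \in S_i$ within $p_i/2$ of the projection of $u$ onto $[-r_i,r_i]^n$. The new remainder satisfies
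\begin{equation}\label{eq:greedy}
|u-t_i| \leq (|u|-r_i)_++p_i/2, \qquad \text{where } p_i/2 \leq r_{i-1}.
\end{equation}

Now let $j,y,\tilde y$ be as in (c). Starting from $u=y$, apply \eqref{eq:greedy} at the levels $i>j$ in decreasing order, and subtract the same digits from $\tilde y$. The remainder of $y$ entering each level $i \geq j$ has norm at most $r_i+4p_j$. If $j=1$, then \eqref{eq:lowlevels} completes both representations and gives the additional requirements. If $j \geq 2$, we also share the digit at level $j$. After this, both remainders have norm at most $5.5p_j \leq r_{j-1}$. We complete each of them separately, using \eqref{eq:greedy} down to level 2 and then \eqref{eq:lowlevels} with $\tilde u=u$. This proves (c). \qed

\section{Finiteness of fibers}\label{app:fibers}

\begin{proof}[Proof of Lemma \ref{lemma:fibers}]
By Theorem \ref{thm:rank}, every $x \in V_\cR$ outside a proper algebraic subset is regular. The kernel of $\der M_x$ is then contained in $\bigoplus_{a \in \cR}W_a$. Since $x_c=0$ for $c \in \cC$, formula \eqref{eq:differential} has two consequences. For $h \in W_c$ with $c \in \cC$, the only non-zero entries of $\der M_x(h)$ are entries of $U_c(x)h$, so $U_c(x)$ is injective. For $h \in V_\cR$, the only non-zero entries are those of $\der M^\cR_x(h)$, so $M^\cR$ has rank $q=\dim V_\cR-n$ at $x$. By semicontinuity, its rank is at most $q$ everywhere.

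Let $\Sigma_1 \subset V_\cR$ be the set where this rank is less than $q$. Partitioning $\Sigma_1$ into finitely many semialgebraic manifolds on which $M^\cR$ has constant rank \citep[Chapter 9]{bochnak1998} shows that $M^\cR(\Sigma_1)$ has dimension less than $q$.

Let $\Sigma_2 \subset V_\cR$ be the set of $y$ for which $\partial_1y,\ldots,\partial_ny$ are linearly dependent. The frequencies of such a $y$ lie in a hyperplane through the origin. At least $(2K)^n$ points of $B$ lie off any hyperplane, and at most $6(4K/L)^n$ lie in the classes of $\cC$. As $2K \geq L$ and $L$ is large, $\Sigma_2$ is a finite union of subspaces of codimension greater than $n$. Thus $M^\cR(\Sigma_2)$ also has dimension less than $q$.

Every non-empty open subset of $V_\cR$ has a $q$-dimensional image. So the preimage of $M^\cR(\Sigma_1 \cup \Sigma_2)$ is a semialgebraic set with empty interior, and hence is null. Let $E_\cC$ be its union with the set of non-regular points.

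For $x \notin E_\cC$, the fiber through $x$ avoids $\Sigma_1 \cup \Sigma_2$. By the constant rank theorem it is an $n$-dimensional manifold, and each orbit in it is $n$-dimensional and therefore relatively open. The fiber is compact by \eqref{eq:norm}, so it is a finite union of orbits.
\end{proof}

\end{document}
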